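\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{note}[theorem]{Note}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ori}{\operatorname{Or}}
\newcommand{\dist}{\operatorname{dist}}

\title{An explicit construction of locally 3-colourable graphs of bounded degree with large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1962 Erd\H{o}s proved that for every $k$ there are $\delta>0$ and arbitrarily large graphs of chromatic number greater than $k$ in which any $\delta n$ of the $n$ vertices induce a $3$-colourable subgraph. His graphs are random. His earlier theorem on girth and chromatic number has long had explicit versions, but to our knowledge this one has had none.

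We give a deterministic polynomial-time construction. For every $\epsilon>0$ and every odd cycle we obtain graphs of bounded degree, of every large order $n$, that have independence number at most $\epsilon n$, although every subgraph on $\delta n$ vertices has a homomorphism to that cycle. The graphs are explicit hard instances for one-sided error testing of $k$-colourability, and for linear relaxations of vertex cover.

The construction rests on an assignment problem that is unsolvable by double counting, but solvable on every small part of an expander. Adler and K\"ohler used a problem of this kind for Hamiltonicity. We formulate one on high-dimensional expanders and encode it with a gadget from a recent hardness reduction of OpenAI.
\end{abstract}

\section{Introduction}
A graph $G$ is \emph{$k$-colourable} if its vertices can be partitioned into $k$ independent sets. The least such $k$ is the \emph{chromatic number} $\chi(G)$, and the largest size of an independent set is denoted by $\alpha(G)$. Two classical theorems of Erd\H{o}s show that a large chromatic number need not have a local reason. By the first, there are graphs of arbitrarily large girth and chromatic number~\cite{Erdos59}. Lov\'asz gave a constructive proof~\cite{Lovasz}, and the Ramanujan graphs of Lubotzky, Phillips and Sarnak are explicit examples of bounded degree~\cite{LPS}. By the second, for every $k$ there is $\delta>0$ such that for all large $n$ some $n$-vertex graph $G$ has $\chi(G)>k$, while all its subgraphs on at most $\delta n$ vertices are $3$-colourable~\cite{Erdos62}.

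This paper makes the second theorem explicit. As usual, \emph{explicit} means that a deterministic algorithm produces the $n$-vertex graph in time polynomial in $n$.

\textbf{Motivation.} Graphs of this kind defeat methods that inspect only a small fraction of the input at a time. They underlie lower bounds for property testers~\cite{BOT} and for linear programs~\cite{ABLT}. In a random graph of constant degree, small sets are $3$-colourable because they span very few edges. This reason has so far resisted derandomisation. Hsieh, Lubotzky, Mohanty, Reiner and Zhang, who recently constructed lossless vertex expanders, list graphs with such sparse small sets as an open problem~\cite{HLMRZ}. We therefore look for a different reason for local colourability.

A gap of one colour is easy to achieve. If we join a long odd cycle completely to a clique on $k-2$ vertices, the result needs $k+1$ colours and every proper induced subgraph needs at most $k$. The difficulty is to keep the local number of colours fixed as $k$ grows. We prove the following (cf.~Theorem~\ref{thm:main}).\smallskip

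\textit{For all $\epsilon>0$ and $r,g\geq 1$ there are $d$ and $\delta>0$ and, for all large $n$, an explicit graph $G_n$ with $n$ vertices, degree at most $d$ and girth greater than $g$, such that $\alpha(G_n)\leq\epsilon n$ and every subgraph of $G_n$ on at most $\delta n$ vertices has a homomorphism to the cycle $C_{2r+1}$.}\smallskip

Since $\chi(G_n)\geq 1/\epsilon$, the case $r=1$ already gives the theorem of Erd\H{o}s. The small subgraphs cannot be required to be bipartite, because every $n$-vertex graph of chromatic number at least $4$ has an odd cycle of length $O(\sqrt n)$~\cite{KST}.

The closest earlier result is due to Bogdanov, Obata and Trevisan~\cite{BOT}. Their reduction gives explicit graphs that are far from $3$-colourable and $3$-colourable on all small sets of linear size, but it does not give arbitrarily large chromatic number. In the $d$-regular graphs of~\cite{LPS}, the girth guarantees $3$-colourability for sets of size $n^{\Omega(1/\log d)}$. For small sets of linear size the spectrum guarantees $O(\sqrt d)$ colours, which is also the order of the spectral lower bound for the whole graph. Finally, one can feed explicit instances into the recent NP-hardness reductions for colouring $3$-colourable graphs, by Fei, Minzer and Wang~\cite{FMW} and by OpenAI~\cite{OpenAI}. These enlarge the instance by a polynomial whose degree depends on $k$, so a guarantee for sets of linear size is lost. We know of no earlier explicit construction even with $3$ replaced by a larger constant independent of $k$.

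\textbf{Techniques.} Our starting point is the construction by Adler and K\"ohler~\cite{AK} of graphs that are locally Hamiltonian and far from Hamiltonian. There, a Hamiltonian cycle would yield a flow in an expander in which every vertex absorbs one unit. Double counting rules this out, while a peeling argument based on expansion serves any small set of vertices. We use a higher-dimensional problem with the same two features. Every top face of a simplicial complex must be assigned to one of its faces of codimension one, and each of those can absorb only a tiny fraction of the top faces that contain it.

To turn this problem into a graph we use the gadget of~\cite{OpenAI}. The vectors of phases, the edges between nearly antipodal vectors and the coefficients with geometrically decreasing probabilities all come from that paper. So do the passage from an independent set to a Lipschitz function and the idea of lowering a coefficient in the analysis. In~\cite{OpenAI} the gadget is placed on a layered product of a Label Cover instance, and is analysed by list decoding and a Ramsey-type alignment lemma. What is new here is that the assignment problem can replace Label Cover, the product and the alignment lemma together (see Lemma~\ref{lem:zero}). As it lives on a complex of bounded degree, the resulting graph has bounded degree and linear size. Our proofs do not use any theorem of~\cite{AK} or~\cite{OpenAI}.

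\paragraph*{Structure of the paper.}
Section~\ref{sec:prelim} collects notation and standard tools. Section~\ref{sec:constr} describes the assignment problem and the construction. In Section~\ref{sec:indep} we bound the independence number, which needs no expansion. In Section~\ref{sec:local} we use expansion to colour small subgraphs and deduce the main theorem. Section~\ref{sec:appl} contains two applications.

\section{Preliminaries}\label{sec:prelim}
Graphs are finite and simple, the \emph{degree} of a graph is its maximum degree, and $[m]:=\{1,\dots,m\}$. A \emph{homomorphism} between graphs is a map of the vertex sets that sends edges to edges.

\textbf{Complexes.} An \emph{$m$-partite complex} is a non-empty set $\Omega\subseteq V_1\times\dots\times V_m$, where the $V_i$ are disjoint finite sets of \emph{nodes}. The elements of $\Omega$ are \emph{chambers}, and we also regard them as sets of nodes. A \emph{face} is a possibly empty subset $\phi$ of a chamber, and its \emph{codimension} is $m-|\phi|$. Let $\Omega_\phi$ be the set of chambers containing $\phi$, and let $\Omega_v:=\Omega_{\{v\}}$. The \emph{degree} of $\Omega$ is $\max_v|\Omega_v|$. A \emph{$j$-panel} is a set $\Omega_\phi$ where $\phi$ has codimension $1$ and has no node in $V_j$. For each $j$, the $j$-panels partition $\Omega$.

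Let $B_k(\sigma)$ be the set of chambers reachable from $\sigma$ in at most $k$ steps, where a step joins two chambers with a common node. If $\Omega$ has degree at most $\Delta$, then $|B_k(\sigma)|\leq(m\Delta)^k$.

Given a face $\phi$ of codimension at least $2$, choose $\sigma\in\Omega_\phi$ uniformly, and then choose an ordered pair $(u,u')$ of distinct nodes of $\sigma\setminus\phi$ uniformly. We call $\Omega$ a \emph{$\lambda$-expander} if
\begin{equation}\label{eq:exp}
\E[\psi(u)\psi(u')]\leq\lambda\E[\psi(u)^2]
\end{equation}
for every such $\phi$ and every real function $\psi$ with $\E\psi(u)=0$. This is the usual one-sided spectral expansion of all links.

\begin{theorem}[Kaufman and Oppenheim~\cite{KO}, see also~\cite{HS}]\label{thm:KO}
For all $m\geq3$ and $\lambda>0$ there are constants $\Delta,C$ and a sequence $(\Omega_N)$ of $m$-partite $\lambda$-expanders of degree at most $\Delta$ with $|\Omega_N|\to\infty$ and $|\Omega_N|\leq|\Omega_{N+1}|\leq C|\Omega_N|$. The complex $\Omega_N$ can be constructed in time polynomial in $|\Omega_N|$.
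\end{theorem}

For a large fixed prime $q$ and $N\geq m$, the chambers of $\Omega_N$ correspond to the elements of a group $\Gamma_N$ of $m\times m$ matrices over $\mathbb F_q[z]/(z^N)$, generated by a fixed set of elementary matrices. The nodes are the cosets of $m$ subgroups of bounded order. The bounds on $|\Omega_{N+1}|$ hold because reduction modulo $z^N$ maps $\Gamma_{N+1}$ onto $\Gamma_N$ with a kernel of order at most $q^{m^2}$.

\textbf{Functions on tori and cubes.} Let $\T:=\mathbb R/\mathbb Z$, and let $\|x\|$ be the distance of $x\in\T$ from $0$. For a finite set $\Sigma$ we give $\T^\Sigma$ the metric $\|x-x'\|_\infty:=\max_{b\in\Sigma}\|x(b)-x'(b)\|$. For $P\subseteq\Sigma$ let $h_P\in\T^\Sigma$ be $1/2$ on $P$ and $0$ elsewhere.

\begin{lemma}\label{lem:budget}
Let $\Phi:\T^\Sigma\to\mathbb R$ be $L$-Lipschitz, and let $P_1,\dots,P_k\subseteq\Sigma$ be such that every element of $\Sigma$ lies in at most $c$ of them. For uniform $\theta\in\T^\Sigma$,
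\[
\sum_{i=1}^k\E|\Phi(\theta+h_{P_i})-\Phi(\theta)|\leq cL/2.
\]
\end{lemma}
\begin{proof}
By Rademacher's theorem $\Phi$ is differentiable almost everywhere, and where it is, we have $\sum_{b\in\Sigma}|\partial_b\Phi|\leq L$. Integration along coordinate $b$ gives $\E|\Phi(\theta+h_{\{b\}})-\Phi(\theta)|\leq\frac12\E|\partial_b\Phi|$. Shift the coordinates in $P_i$ one at a time. As the uniform distribution is invariant under shifts, the $i$-th summand is at most $\frac12\sum_{b\in P_i}\E|\partial_b\Phi|$. Now sum over $i$.
\end{proof}

For $F:\{0,1\}^m\to[0,1]$ let $I_j(F):=\E|F(y)-F(y\oplus e_j)|$, where $y$ is uniform and $y\oplus e_j$ is $y$ with its $j$-th bit flipped. The next lemma is the argument of Kahn, Kalai and Linial~\cite{KKL}. It uses Bonami's inequality~\cite{Bonami}: the Fourier coefficients of any $Z:\{0,1\}^m\to\mathbb R$ satisfy $\sum_{A\subseteq[m]}3^{-|A|}\hat Z(A)^2\leq(\E|Z|^{4/3})^{3/2}$.

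\begin{lemma}\label{lem:KKL}
Let $F:\{0,1\}^m\to[0,1]$ satisfy $I_j(F)\leq\tau$ for all $j$. Then for every integer $s\geq1$ we have $\Var F\leq(1/s+3^s\sqrt\tau)\sum_jI_j(F)$.
\end{lemma}
\begin{proof}
Let $Z_j(y):=(F(y)-F(y\oplus e_j))/2$. Then $\hat Z_j(A)=\hat F(A)$ if $j\in A$, and $\hat Z_j(A)=0$ otherwise. Since $|Z_j|\leq1$, both $\E Z_j^2$ and $\E|Z_j|^{4/3}$ are at most $I_j(F)$. Hence
\[
\sum_{|A|>s}\hat F(A)^2\leq\frac1s\sum_j\E Z_j^2\leq\frac1s\sum_jI_j(F)
\quad\text{and}\quad
\sum_{1\leq|A|\leq s}\hat F(A)^2\leq3^s\sum_jI_j(F)^{3/2}.
\]
The two left-hand sides add up to $\Var F$.
\end{proof}

\section{Local colourability and orientations}\label{sec:constr}
We first name the local property that we want, and then the assignment problem that will provide it.

\begin{definition}[Local colourability]
A graph $G$ is \emph{$\delta$-locally $H$-colourable} if the induced subgraph $G[U]$ has a homomorphism to $H$ for every $U\subseteq V(G)$ with $|U|\leq\delta|V(G)|$.
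\end{definition}

\begin{definition}[Orientation]
Let $\Omega$ be an $m$-partite complex and $\eta\in(0,1)$. An \emph{$\eta$-orientation} of $S\subseteq\Omega$ is a map $a:S\to[m]$ such that for every $j\in[m]$ and every $j$-panel $\Pi$,
\[
|\{\sigma\in S\cap\Pi: a(\sigma)=j\}|\leq\eta|\Pi|.
\]
We write $\Ori(S)$ for the set of $\eta$-orientations of $S$.
\end{definition}

Thus $a$ assigns each chamber to one of its $m$ panels, and a panel $\Pi$ has capacity $\eta|\Pi|$. Restrictions of orientations are orientations. If $x$ is a function on $\Ori(S)$ and $a\in\Ori(S')$ with $S'\supseteq S$, we abbreviate $x(a|_S)$ to $x(a)$.

\begin{remark}\label{rem:count}
For each $j$ the $j$-panels have total capacity $\eta|\Omega|$. Hence no set of more than $m\eta|\Omega|$ chambers has an $\eta$-orientation.
\end{remark}

\subsection{Construction}
Fix an integer $r\geq1$ and a rational $\epsilon\in(0,1)$. The parameters depend only on $r$ and $\epsilon$, and are chosen in the following order. Let
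\[
L:=4r+2,\qquad\gamma:=\frac{\epsilon^2}{100},\qquad s:=\Big\lceil\frac{2L}\gamma\Big\rceil,\qquad\tau:=\Big(\frac{\gamma}{2L\cdot3^s}\Big)^2.
\]
Choose an integer $D\geq2$ with $2^D\geq2L/(\tau\gamma)$, and let $K:=\lceil4LD/\tau\rceil$. Then
\begin{equation}\label{eq:par1}
\frac1s+3^s\sqrt\tau\leq\frac\gamma L,\qquad\frac{2LD}K\leq\frac\tau2,\qquad\frac{2L}K\leq\frac\tau4\leq\gamma.
\end{equation}
Define a probability distribution on the \emph{levels} $0,\dots,K$ by $w_\ell:=2^{K-\ell}/(2^{K+1}-1)$. Finally choose $m\geq3$, and then $\eta$, such that
\begin{equation}\label{eq:par2}
m(1-w_K)^{m-1}\leq\gamma,\qquad\eta=\frac{\gamma\tau}{2mL}.
\end{equation}

An $m$-partite complex $\Omega$ is \emph{suitable} if $B_{K+1}(\sigma)\cup B_{K+1}(\sigma')$ has an $\eta$-orientation for all $\sigma,\sigma'\in\Omega$. We will see in Section~\ref{sec:local} that large expanders are suitable. Let $\Omega$ be suitable and of degree at most $\Delta$. For a chamber $\sigma$ and a node $v\in\sigma$ let
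\[
\Sigma_v:=\Ori(\Omega_v)\qquad\text{and}\qquad\Sigma_\sigma:=\Ori(B_1(\sigma)).
\]
These sets are non-empty, $|\Sigma_v|\leq m^\Delta$, and $\sigma\in\Omega_v\subseteq B_1(\sigma)$.

A \emph{point} is a pair $p=(\sigma,x)$ with $\sigma\in\Omega$ and $x\in\T^{\Sigma_\sigma}$. So a point prescribes a position on the circle for each way of orienting the chambers around $\sigma$. Its \emph{antipode} $\bar p$ is obtained by adding $1/2$ to every coordinate of $x$.

Let $\sigma=(v_1,\dots,v_m)$, let $t\in\{0,\dots,K\}^m$, and let $\theta=(\theta_1,\dots,\theta_m)$ with $\theta_i\in[0,1)^{\Sigma_{v_i}}$. We define the point $p(\sigma,t,\theta):=(\sigma,x)$ by
\begin{equation}\label{eq:point}
x(a):=\sum_{i=1}^m\frac{t_i}K\,\theta_i(a)\pmod 1\qquad\text{for }a\in\Sigma_\sigma.
\end{equation}

\begin{definition}\label{def:G}
Let $Q:=mK$. For every triple $(\sigma,t,\theta)$ as above in which all entries of $\theta$ are multiples of $1/Q$, the graph $G_\Omega$ has
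\[
\prod_{i=1}^m2^{K-t_i}\,Q^{\,m^\Delta-|\Sigma_{v_i}|}
\]
vertices. We say that they are \emph{located} at $p(\sigma,t,\theta)$. Vertices located at $(\sigma,x)$ and $(\sigma',x')$ are adjacent if and only if
\begin{itemize}
\item $\sigma'\in B_K(\sigma)$, and
\item $\|x(a)+\frac12-x'(a)\|\leq1/L$ for every $a\in\Ori(B_{K+1}(\sigma)\cup B_{K+1}(\sigma'))$.
\end{itemize}
\end{definition}

Both conditions are symmetric. Since $\Omega$ is suitable and $1/L<1/2$, no vertex satisfies them with itself.

\begin{remark}\label{rem:size}
Every chamber carries exactly $W:=((2^{K+1}-1)Q^{m^\Delta})^m$ vertices. Hence $G_\Omega$ has order $W|\Omega|$ and degree at most $W(m\Delta)^K$. Adjacency is decided by examining a bounded number of orientations, so $G_\Omega$ can be computed from $\Omega$ in polynomial time. For a uniformly random vertex, $\sigma$ is uniform, the $t_i$ are independent with distribution $w$, and the entries of $\theta$ are independent and uniform in $\{0,1/Q,\dots,(Q-1)/Q\}$.
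\end{remark}

\section{The construction has no large independent set}\label{sec:indep}
The aim of this section is the following bound.

\begin{theorem}\label{thm:indep}
For every suitable complex $\Omega$ we have $\alpha(G_\Omega)\leq\epsilon|V(G_\Omega)|$.
\end{theorem}

Call two points $(\sigma,x)$ and $(\sigma',x')$ \emph{twins} if $\sigma$ and $\sigma'$ have a common node and $x(a)=x'(a)$ for all $a\in\Ori(B_1(\sigma)\cup B_1(\sigma'))$. A function $f$ from the set of points to $[0,1]$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $x\mapsto f(\sigma,x)$ is $L$-Lipschitz for every chamber $\sigma$, and
\item[(A2)] $|f(p)-f(p')|\leq L/K$ whenever $p$ and $p'$ are twins.
\end{itemize}
An independent set will give an admissible function that separates its locations from their antipodes. The next four lemmas show that an admissible function can do this only rarely.

Fix an admissible $f$. The \emph{random point} is $p=p(\sigma,t,\theta)$, where $\sigma$ is uniform in $\Omega$, the $t_i$ are independent of $\sigma$ and of each other with distribution $w$, and the entries of $\theta$ are independent and uniform in $[0,1)$.

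For a point $p=(\sigma,x)$ the sets $P_j:=\{a\in\Sigma_\sigma:a(\sigma)=j\}$, $j\in[m]$, partition $\Sigma_\sigma$. Define
\[
F_p(y):=f\Big(\sigma,\;x+\sum_{j=1}^my_jh_{P_j}\Big)\quad\text{for }y\in\{0,1\}^m,
\qquad I_j(p):=I_j(F_p).
\]
Then $F_p(0,\dots,0)=f(p)$ and $F_p(1,\dots,1)=f(\bar p)$. One may read a large value of $I_j(p)$ as saying that $f$ assigns $\sigma$ to its $j$-panel. We show that $f$ then has to respect the capacities approximately, so that the count of Remark~\ref{rem:count} applies.

We will use the following description twice. Suppose that $t_i=K$, and let $v$ be the $i$-th node of $\sigma$. Then $\theta_i$ has coefficient $1$ in~\eqref{eq:point}, so we may regard it as a uniform element of $\T^{\Sigma_v}$. With $t$ and all $\theta_k$, $k\neq i$, fixed, the function
\[
\Phi_\sigma(\theta_i):=f(p(\sigma,t,\theta))
\]
is $L$-Lipschitz by (A1). Let $P^\sigma_j:=\{b\in\Sigma_v:b(\sigma)=j\}$. An orientation lies in $P_j$ exactly if its restriction to $\Omega_v$ lies in $P_j^\sigma$. Hence adding $h_{P_j^\sigma}$ to $\theta_i$ adds $h_{P_j}$ to $x$. Writing $h^\sigma_y:=\sum_ky_kh_{P_k^\sigma}$, we get
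\begin{equation}\label{eq:infl}
I_j(p)=\E_y\big|\Phi_\sigma(\theta_i+h^\sigma_y+h_{P^\sigma_j})-\Phi_\sigma(\theta_i+h^\sigma_y)\big|.
\end{equation}

\begin{lemma}\label{lem:total}
The random point satisfies $\E\sum_jI_j(p)\leq L$.
\end{lemma}
\begin{proof}
Condition on $\sigma$, on a vector $t$ with $t_i=K$ for some $i$, and on $\theta_k$ for $k\neq i$. By~\eqref{eq:infl} and invariance under shifts, the conditional expectation of $I_j(p)$ is $\E|\Phi_\sigma(\theta_i+h_{P_j^\sigma})-\Phi_\sigma(\theta_i)|$. The sets $P^\sigma_1,\dots,P^\sigma_m$ are disjoint, so by Lemma~\ref{lem:budget} these expectations add up to at most $L/2$. The vectors $t$ with no entry $K$ contribute at most $m(1-w_K)^m\leq\gamma\leq L/2$.
\end{proof}

The capacities enter in the next lemma. If $t_j=0$, then $f$ can hardly tell the chambers of a $j$-panel apart, and it cannot afford to assign all of them to that panel.

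\begin{lemma}\label{lem:zero}
For every $j\in[m]$ we have $\Pr[I_j(p)\geq\tau/2\mid t_j=0]\leq2\gamma/m$.
\end{lemma}
\begin{proof}
Given $t_j=0$, the probability that $t$ has no entry $K$ is $(1-w_K)^{m-1}\leq\gamma/m$. So fix $t$ with $t_j=0$ and $t_i=K$, and fix the $j$-panel $\Pi$ containing $\sigma$. For $k\neq j$, all chambers of $\Pi$ have the same $k$-th node. Let $v$ be their $i$-th node, and also fix $\theta_k$ for $k\notin\{i,j\}$. The vector $\theta_j$ has coefficient $0$ and plays no role. What remains random is $\sigma\in\Pi$ and $\theta_i\in\T^{\Sigma_v}$, and these are independent and uniform. It suffices to show that $I_j(p)\geq\tau/2$ now has probability at most $\gamma/m$.

Fix $\sigma_0\in\Pi$. For all $\sigma\in\Pi$ and all $\theta_i$, the points $p(\sigma,t,\theta)$ and $p(\sigma_0,t,\theta)$ are twins, because~\eqref{eq:point} is the same sum over $k\neq j$ for both. Hence $|\Phi_\sigma-\Phi_{\sigma_0}|\leq L/K$ everywhere, by (A2). Let
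\[
I':=\E_y\big|\Phi_{\sigma_0}(\theta_i+h^\sigma_y+h_{P^\sigma_j})-\Phi_{\sigma_0}(\theta_i+h^\sigma_y)\big|.
\]
By~\eqref{eq:infl} and~\eqref{eq:par1} we have $I_j(p)\leq I'+2L/K\leq I'+\tau/4$.

Every $b\in\Sigma_v$ is an $\eta$-orientation of $\Omega_v\supseteq\Pi$. It therefore lies in at most $\eta|\Pi|$ of the sets $P_j^\sigma$ with $\sigma\in\Pi$. Invariance under shifts and Lemma~\ref{lem:budget} give
\[
\E I'=\frac1{|\Pi|}\sum_{\sigma\in\Pi}\E_{\theta_i}\big|\Phi_{\sigma_0}(\theta_i+h_{P_j^\sigma})-\Phi_{\sigma_0}(\theta_i)\big|\leq\frac{\eta L}2.
\]
By Markov's inequality and~\eqref{eq:par2}, $\Pr[I'\geq\tau/4]\leq2\eta L/\tau=\gamma/m$.
\end{proof}

We pass from level $0$ to all levels by lowering a coefficient, following~\cite{OpenAI}.

\begin{lemma}\label{lem:levels}
With probability at least $1-3\gamma$ we have $I_j(p)<\tau$ for all $j\in[m]$.
\end{lemma}
\begin{proof}
Changing $t_j$ by at most $D$ moves $x$ by at most $D/K$. By (A1) and~\eqref{eq:par1} this changes $I_j(p)$ by at most $2LD/K\leq\tau/2$. As $t_j$ is independent of all other random choices, it follows that
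\[
\Pr[I_j(p)\geq\tau\mid t_j=\ell]\leq\Pr\big[I_j(p)\geq\tau/2\mid t_j=\max\{0,\ell-D\}\big].
\]
Multiply by $w_\ell$ and sum over $\ell$. For $\ell<D$ we use Lemma~\ref{lem:zero}, and for $\ell\geq D$ we use $w_\ell=2^{-D}w_{\ell-D}$. This gives
\[
\Pr[I_j(p)\geq\tau]\leq\frac{2\gamma}m+2^{-D}\Pr[I_j(p)\geq\tau/2]\leq\frac{2\gamma}m+2^{-D}\cdot\frac2\tau\E I_j(p).
\]
By Lemma~\ref{lem:total} and the choice of $D$, the sum over $j$ is at most $2\gamma+2^{-D}\cdot2L/\tau\leq3\gamma$.
\end{proof}

\begin{lemma}\label{lem:antipode}
The random point satisfies $\E|f(p)-f(\bar p)|\leq\epsilon/2$.
\end{lemma}
\begin{proof}
If $I_j(p)<\tau$ for all $j$, then $\Var F_p\leq(\gamma/L)\sum_jI_j(p)$ by Lemma~\ref{lem:KKL} and~\eqref{eq:par1}. In any case $\Var F_p\leq1$. Lemmas~\ref{lem:total} and~\ref{lem:levels} therefore give $\E\Var F_p\leq4\gamma$.

Let $y\in\{0,1\}^m$ be uniform, and let $\bar y$ be $y$ with all bits flipped. With probability at least $1-\gamma$ some $t_i$ equals $K$. Given $\sigma$, such a $t$, and $y$, the vector $x+\sum_jy_jh_{P_j}$ has the same distribution as $x$, since it arises from shifting $\theta_i$ by $h_y^\sigma$. So $|F_p(y)-F_p(\bar y)|$ and $|f(p)-f(\bar p)|$ have the same conditional distribution. Comparing both $F_p(y)$ and $F_p(\bar y)$ with the mean of $F_p$ and using the Cauchy--Schwarz inequality, we obtain
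\[
\E|f(p)-f(\bar p)|\leq\gamma+\E|F_p(y)-F_p(\bar y)|\leq\gamma+2\sqrt{\E\Var F_p}\leq\gamma+4\sqrt\gamma\leq\epsilon/2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Let $A$ be a non-empty independent set of $G_\Omega$, and let $X$ be the set of locations of its vertices. We allow two kinds of moves between points. We may move from $(\sigma,x)$ to $(\sigma,x')$ at cost $\|x-x'\|_\infty$, and from a point to a twin at cost $1/K$. Let $\dist(p,X)\in[0,\infty]$ be the infimum of the total costs of the finite sequences of moves from $p$ to $X$. The function
\[
f(p):=\max\{0,\,1-L\dist(p,X)\}
\]
is admissible, and it equals $1$ on $X$.

We claim that $f(\bar p)=0$ for all $p=(\sigma,x)\in X$. Otherwise some sequence of moves of cost less than $1/L$ leads from $\bar p$ to a point $p'=(\sigma',x')\in X$. It has fewer than $K$ moves to twins. Hence every chamber $\sigma''$ on it, including $\sigma'$, lies in $B_K(\sigma)$ and satisfies $B_1(\sigma'')\subseteq B_{K+1}(\sigma)$. Let $a\in\Ori(B_{K+1}(\sigma)\cup B_{K+1}(\sigma'))$. All points of the sequence can be evaluated at $a$. A move of the first kind changes the value by at most its cost, and a move to a twin does not change it. Thus $\|x(a)+\frac12-x'(a)\|<1/L$. So vertices of $A$ located at $p$ and $p'$ satisfy both conditions of Definition~\ref{def:G}. They are then distinct and adjacent, a contradiction.

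It follows that $|A|/|V(G_\Omega)|\leq\E|f(p^*)-f(\overline{p^*})|$, where $p^*$ is the location of a uniformly random vertex. By Remark~\ref{rem:size} we can obtain $p^*$ from the random point $p$ by rounding every entry of $\theta$ down to a multiple of $1/Q$. This moves $x$ by at most $m/Q=1/K$. By (A1), Lemma~\ref{lem:antipode} and~\eqref{eq:par1},
\[
|A|/|V(G_\Omega)|\leq\epsilon/2+2L/K\leq\epsilon/2+\gamma\leq\epsilon.\qedhere
\]
\end{proof}

\section{Ensuring local colourability}\label{sec:local}
We now bring in expansion. Let $\beta_1:=\eta$ and $\beta_c:=\beta_{c-1}^2/2$ for $2\leq c\leq m$.

\begin{theorem}\label{thm:local}
Let $\Omega$ be an $m$-partite $\beta_m$-expander of degree at most $\Delta$ with $|\Omega|>2(m\Delta)^{K+1}/\beta_m$. Then $\Omega$ is suitable, and $G_\Omega$ is $\delta_0$-locally $C_{2r+1}$-colourable for
\[
\delta_0:=\frac{\beta_m}{2W(m\Delta)^{K+1}}.
\]
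\end{theorem}

The plan is to orient all chambers near the given vertices, and to colour each vertex by evaluating its location at this orientation. The following lemma is the counterpart of the path-routing step in~\cite{AK}. The induction over links in its proof is of a kind that is standard for high-dimensional expanders.

\begin{lemma}\label{lem:orient}
If $\Omega$ is an $m$-partite $\beta_m$-expander, then every $S\subseteq\Omega$ with $|S|<\beta_m|\Omega|$ has an $\eta$-orientation.
\end{lemma}
\begin{proof}
Call a non-empty set $S\subseteq\Omega$ \emph{thick} if $|S\cap\Pi|>\eta|\Pi|$ for every panel $\Pi$ that meets $S$.

\begin{claim}\label{claim:thick}
Let $S$ be thick, and let $\phi$ be a face of codimension $c\geq1$ that is contained in a chamber of $S$. Then $|S\cap\Omega_\phi|\geq\beta_c|\Omega_\phi|$.
\end{claim}
\begin{proof}
For $c=1$ this follows from the definition. Let $c\geq2$, and choose $\sigma\in\Omega_\phi$ and $(u,u')$ as in~\eqref{eq:exp}. Let $Y$ be the set of nodes outside $\phi$ that lie in a chamber of $S\cap\Omega_\phi$, and let $\mu:=\Pr[u\in Y]>0$. Given $u$, the chamber $\sigma$ is uniform in $\Omega_{\phi\cup\{u\}}$. So by induction $\Pr[\sigma\in S]\geq\beta_{c-1}\mu$. On the other hand,~\eqref{eq:exp} with $\psi=1_Y-\mu$ gives
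\[
\Pr[\sigma\in S]\leq\Pr[u,u'\in Y]\leq\mu^2+\beta_m\mu.
\]
Hence $\mu\geq\beta_{c-1}-\beta_m\geq\beta_{c-1}/2$, and $\Pr[\sigma\in S]\geq\beta_{c-1}^2/2=\beta_c$.
\end{proof}

Taking $\phi=\emptyset$ shows that thick sets have at least $\beta_m|\Omega|$ elements. We prove the lemma by induction on $|S|$, the empty set being trivial. A non-empty $S$ as in the statement is not thick, so for some $j$ there is a $j$-panel $\Pi$ with $0<|S\cap\Pi|\leq\eta|\Pi|$. Orient $S\setminus\Pi$ by induction, and give the value $j$ to the chambers in $S\cap\Pi$. These are the only chambers assigned to the $j$-panel $\Pi$, and no other panel receives a new chamber.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
A set $B_{K+1}(\sigma)\cup B_{K+1}(\sigma')$ has at most $2(m\Delta)^{K+1}<\beta_m|\Omega|$ elements. So $\Omega$ is suitable by Lemma~\ref{lem:orient}.

Let $U$ be a set of at most $\delta_0W|\Omega|$ vertices of $G_\Omega$. Let $S$ be the union of the sets $B_{K+1}(\sigma)$ over all chambers $\sigma$ that carry a vertex of $U$. Then $|S|\leq\beta_m|\Omega|/2$, so there is $a\in\Ori(S)$. To a vertex of $U$ located at $(\sigma,x)$ we give the colour
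\[
\lfloor(2r+1)x(a)\rfloor\in\mathbb Z/(2r+1)\mathbb Z.
\]
Suppose that vertices of $U$ located at $(\sigma,x)$ and $(\sigma',x')$ are adjacent. Then $x(a)-x'(a)$ is within $1/(4r+2)$ of $1/2$. So $(2r+1)(x(a)-x'(a))$ lies in $[r,r+1]$ modulo $2r+1$, and the two colours differ by $r$ or by $r+1\equiv-r$. As $r$ and $2r+1$ are coprime, the pairs of residues with difference $\pm r$ form a cycle of length $2r+1$.
\end{proof}

It remains to remove short cycles. We do this by a product with a graph of constant size, in the spirit of the sparse incomparability lemma of Ne\v{s}et\v{r}il and R\"odl~\cite{NR}.

\begin{lemma}\label{lem:girth}
For all $d_0,g\geq1$ and $\epsilon\in(0,1)$ there is an integer $M$ with the following property. Given a graph $G$ of order $n$ and degree at most $d_0$ with $\alpha(G)\leq\epsilon n$, one can compute in polynomial time a graph $G'$ of order $Mn$, degree at most $Md_0$ and girth greater than $g$, such that $\alpha(G')\leq2\epsilon Mn$ and $G'$ has a homomorphism to $G$.
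\end{lemma}
\begin{proof}
Let $k:=d_0^2+1$. Fix $M$ and a graph $J$ on $[k]\times[M]$ of girth greater than $g$ in which any two disjoint sets of at least $\epsilon M$ vertices are joined by an edge. By the expander mixing lemma we may take a non-bipartite Ramanujan graph from~\cite{LPS} of sufficiently large degree and order, and delete fewer than $k$ vertices.

Greedily find $\kappa:V(G)\to[k]$ that takes different values on any two vertices at distance $1$ or $2$. Let $V(G'):=V(G)\times[M]$. Join $(u,i)$ and $(u',i')$ if $uu'\in E(G)$ and $(\kappa(u),i)$ is adjacent to $(\kappa(u'),i')$ in $J$. The projection to $G$ is a homomorphism, and the degree bound is clear. The map $(u,i)\mapsto(\kappa(u),i)$ is a homomorphism to $J$ that is injective on the neighbours of each vertex. It sends a cycle to a closed non-backtracking walk of the same length, so $G'$ has girth greater than $g$.

Let $A$ be independent in $G'$. By the choice of $J$, the vertices $u$ with $|A\cap(\{u\}\times[M])|\geq\epsilon M$ form an independent set of $G$. Hence $|A|\leq\epsilon n\cdot M+n\cdot\epsilon M$.
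\end{proof}

\begin{theorem}\label{thm:main}
For every $\epsilon\in(0,1)$ and all integers $r,g\geq1$ there are $d,n_0\in\mathbb N$, $\delta>0$ and a deterministic algorithm that, given $n\geq n_0$, computes in time polynomial in $n$ a graph $G_n$ of order $n$ such that
\begin{enumerate}
\item $G_n$ has degree at most $d$ and girth greater than $g$,
\item $\alpha(G_n)\leq\epsilon n$, and hence $\chi(G_n)\geq1/\epsilon$,
\item $G_n$ is $\delta$-locally $C_{2r+1}$-colourable, and hence any $\delta n$ vertices induce a $3$-colourable graph.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose the parameters of Section~\ref{sec:constr} for $r$ and a positive rational $\epsilon_0\leq\epsilon/3$. Take the complexes $\Omega_N$ of Theorem~\ref{thm:KO} with $\lambda=\beta_m$. For large $N$, Theorems~\ref{thm:indep} and~\ref{thm:local} apply to $G_{\Omega_N}$, which has degree at most $d_0:=W(m\Delta)^K$. Lemma~\ref{lem:girth} turns it into a graph $G'_N$ of order $n_N:=MW|\Omega_N|$, degree at most $d:=Md_0$ and girth greater than $g$, with $\alpha(G'_N)\leq2\epsilon_0n_N$. Composing homomorphisms shows that $G'_N$ is $(\delta_0/M)$-locally $C_{2r+1}$-colourable.

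Given a large $n$, take the largest $N$ with $n_N\leq\epsilon_0n$. Then $n_N>\epsilon_0n/C$. Let $G_n$ consist of $\lfloor n/n_N\rfloor$ disjoint copies of $G'_N$, filled up with fewer than $n_N$ isolated vertices. Then $\alpha(G_n)\leq3\epsilon_0n\leq\epsilon n$. With $\delta:=\delta_0\epsilon_0/(MC)$, a set of at most $\delta n$ vertices meets each copy in at most $(\delta_0/M)n_N$ vertices, which gives the third property. Every step takes polynomial time.
\end{proof}

\begin{note}
Our constants $d$ and $1/\delta$ are far larger than those obtained from random graphs. We also do not show that small sets span few edges, so the question of~\cite{HLMRZ} is not answered here.
\end{note}

\section{Applications to property testing and linear programming}\label{sec:appl}
We close with two lower bounds that were proved with random graphs in~\cite{BOT} and~\cite{ABLT}. Theorem~\ref{thm:main} provides explicit instances for both.

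In the bounded-degree model of Goldreich and Ron~\cite{GR}, an algorithm knows $n$ and a degree bound $d$, and each query reveals one entry of the adjacency list of one vertex. A tester has \emph{one-sided error} if it never rejects a graph that has the tested property. The next corollary applies in particular to every such tester for $k$-colourability.

\begin{corollary}
Let $k\geq3$, and let $G_n$, $d$ and $\delta$ be given by Theorem~\ref{thm:main} for $\epsilon=1/(2k)$ and $r=g=1$. At least $n/4$ edges must be deleted to make $G_n$ $k$-colourable. Nevertheless, an algorithm that makes at most $\delta n/(d+1)$ queries and never rejects a $3$-colourable graph of degree at most $d$ never rejects $G_n$.
\end{corollary}
\begin{proof}
Partition $V(G_n)$ into $k$ classes, and take a maximal matching inside each class. The unmatched vertices of a class are independent, so at most $k\epsilon n=n/2$ vertices are unmatched. Hence at least $n/4$ edges lie inside classes.

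Now consider a run of the algorithm on $G_n$. Delete all edges of $G_n$ that are not incident with a queried vertex. At most $\delta n$ vertices of the resulting graph are not isolated, so it is $3$-colourable. With the same random choices the algorithm receives the same answers on this graph, and so the run does not reject.
\end{proof}

A \emph{linear relaxation} of vertex cover on $G$ minimises $\sum_{v\in V(G)}z_v$ over $z\in[0,1]^{V(G)}$, subject to any set of linear inequalities that hold for the indicator vectors of all vertex covers of $G$. Its \emph{integrality gap} is the minimum size of a vertex cover divided by the optimum of the relaxation. The edge inequalities alone ensure a gap of at most $2$.

\begin{corollary}
For every $\xi>0$ there are $\delta>0$ and explicit graphs $G_n$ of bounded degree on which every linear relaxation of vertex cover with at most $\delta n$ variables in each inequality has integrality gap at least $2-\xi$.
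\end{corollary}
\begin{proof}
Take $G_n$ from Theorem~\ref{thm:main}. We show that the vector with all entries $(r+1)/(2r+1)$ is feasible. Consider an inequality whose variables belong to a set $U$ of at most $\delta n$ vertices, and fix a homomorphism from $G_n[U]$ to $C_{2r+1}$. Rotate a vertex cover of $C_{2r+1}$ of size $r+1$ uniformly at random. Its preimage, together with $V(G_n)\setminus U$, is a vertex cover of $G_n$ that contains each vertex of $U$ with probability $(r+1)/(2r+1)$. Taking expectations shows that our vector satisfies the inequality.

Every vertex cover has at least $(1-\epsilon)n$ vertices. The gap is therefore at least $(1-\epsilon)(2r+1)/(r+1)$, which exceeds $2-\xi$ for small $\epsilon$ and large $r$.
\end{proof}

\end{document}
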